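\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathbb B}}

\title{A short proof of Gressman's estimate for scalar oscillatory integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Gressman's theorem \cite{gressman} on scalar oscillatory integrals in smooth spaces of homogeneous type, in its full multiparameter generality. The finite type hypothesis is used pointwise, which allows the mean value theorem to take the place of Littlewood-Paley theory. The weak doubling axiom turns out to be unnecessary.
\end{abstract}

The method of stationary phase predicts that an integral
\begin{equation} \int_\Omega e^{if} \psi \, d\mu \label{integral} \end{equation}
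with real phase $f$ receives little contribution from the region where the gradient of $f$ is large. To turn this into an estimate which is uniform in $f$ and $\psi$, one must decide at what scale, and in which coordinates, the gradient is to be measured at each point. The main theorem of Gressman \cite{gressman} does this in great generality. The purpose of this note is to prove that theorem by a simpler argument.

Among the many approaches to \eqref{integral} we mention the Newton polyhedron estimates of Var\v{c}enko \cite{varchenko}, the uniform bounds of Carbery, Christ, and Wright \cite{ccw}, and the stationary set method of Basu, Guo, Zhang, and Zorin-Kranich \cite{bgzz} for phases of bounded complexity. The direct ancestor of Gressman's theorem is the estimate of Bruna, Nagel, and Wainger \cite{bnw} for convex phases of finite type, which is extended in \cite{gressman} as a corollary. His setting is a space of homogeneous type whose balls carry mutually compatible charts, modeled on the Carnot-Carath\'{e}odory balls of Nagel, Stein, and Wainger \cite{nsw} and Street \cite{street}. We know of no earlier proof of the theorem other than the original one.

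Here are the definitions from \cite{gressman}. Fix a topological space $\Omega$, a Borel measure $\mu$, an open set $\Omega_0 \subset \Omega$, and an integer $m \geq 2$. To each point $x$ and each scale $j \in \Z^d$ is attached a Borel set $B_j(x)$, called a ball, which need not be open. It either is empty or contains $x$, and in the second case it is said to exist. Scales are ordered coordinatewise, $|j|$ is the maximum norm, and adding an integer to $j$ shifts every coordinate. In the axioms below, all centers belong to $\Omega_0$.
\begin{enumerate}
\item[i.] (Compatibility) Whenever $B_j(x)$ meets $B_{j'}(x')$, the ball $B_{j-1}(x')$ exists.
\item[ii.] (Engulfing) If $B_{j+1}(x)$ exists, $j' \leq j$, and $B_{j'}(x')$ meets $B_j(x)$, then $B_{j'}(x') \subset B_{j+1}(x)$.
\item[iii.] (Weak Doubling) If the balls $B_j(x_1), \ldots, B_j(x_N)$ are pairwise disjoint, then any $B_{j+1}(x)$ meets boundedly many of the balls $B_{j+1}(x_k)$.
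\end{enumerate}
Each existing ball has a chart, that is, a homeomorphism $\Phi_{j,x} : \B \to B_j(x)$ with $\Phi_{j,x}(0) = x$, where $\B$ is the open unit ball of $\R^n$. The dimension $n$ may vary with $x$, but it is bounded and is the same for balls which meet.
\begin{enumerate}
\item[iv.] (Smooth Nesting) There is a constant $c < 1$ with $|\Phi_{j,x}^{-1}| \leq c$ on $B_{j-1}(x)$.
\item[v.] (Smooth Engulfing) The transition maps $\Phi_{j,x}^{-1} \circ \Phi_{j',x'}$ are $C^m$ on their domains, and their derivatives of order at most $m$ are bounded by a constant $C_{|j-j'|}$.
\end{enumerate}
A leaf is a set $L \subset \Omega$ which has a countable dense subset, which contains every ball centered in $\Omega_0$ that it meets, and in which all the balls it contains are relatively open.
\begin{enumerate}
\item[vi.] (Regularity of Measure) There are a family $\mathcal F$ of leaves, a measure $\mu_{\mathcal F}$ on it, and Borel measures $\mu_L$ on the leaves, such that
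\[ \int_\Omega g \, d\mu = \int_{\mathcal F} \int_L g \, d\mu_L \, d\mu_{\mathcal F}(L) \]
for nonnegative or integrable Borel $g$. For each $B_j(x) \subset L$ of nonzero $\mu_L$-measure,
\begin{equation} \frac{1}{\mu_L(B_j(x))} \int_{B_j(x)} g \, d\mu_L = \int_\B (g \circ \Phi_{j,x}) J_{j,x} \, dt, \label{jacobian} \end{equation}
where $\|J_{j,x}\|_{C^m(\B)} \lesssim 1$ and $J_{j,x} \gtrsim 1$ uniformly in $j$, $x$, and $L$.
\end{enumerate}
Finally, for fixed $j$ and $u$, the map $x \mapsto \Phi_{j,x}(u)$ is assumed to be Borel with Borel domain. A Borel function $g$ is called smooth if it is $C^m$ in the charts, and one writes
\[ |d^k_x g|_j := \max_{1 \leq |\alpha| \leq k} |\partial^\alpha (g \circ \Phi_{j,x})(0)|, \qquad 1 \leq k \leq m, \]
with $|d_x g|_j := |d^1_x g|_j$ and $|d^0_x g|_j := |g(x)|$.

\begin{theorem}[Gressman] \label{main}
Assume (i), (ii), and (iv) through (vi). Let $f$ be smooth and real-valued, let $E := \{ x \in \Omega_0 : d_x f \neq 0 \}$, and let $0 < \epsilon < 1$. Suppose that $R : E \to \Z^d$ is Borel, that $B_{R(x)+1}(x)$ exists for all $x \in E$, and that, uniformly for $x, x' \in E$,
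\begin{align}
B_{R(x)}(x) \cap B_{R(x')}(x') \neq \emptyset \ & \Rightarrow \ |R(x) - R(x')| \lesssim 1, \label{slow} \\
|d^m_x f|_{R(x)} & \lesssim \sum_{k=1}^{m-1} \epsilon^{k-m} |d^k_x f|_{R(x)}, \label{type} \\
\sup_{y \in B_{R(x)}(x)} \epsilon |d_y f|_{R(y)} & \lesssim 1 + \inf_{y \in B_{R(x)}(x)} \epsilon |d_y f|_{R(y)}. \label{gradient}
\end{align}
If $\psi$ is smooth and bounded and its support in $\Omega_0$ has finite measure, then there is an integrable function $\psi_m$, equal to $\psi$ off $E$, such that
\[ \int_{\Omega_0} e^{if} \psi \, d\mu = \int_{\Omega_0} e^{if} \psi_m \, d\mu \]
and, for every $x \in E$,
\begin{equation} |\psi_m(x)| \lesssim W(x) := \frac{\sum_{k=0}^{m-1} \epsilon^k |d^k_x \psi|_{R(x)}}{(1 + \epsilon |d_x f|_{R(x)})^{m-1}}. \label{conclusion} \end{equation}
\end{theorem}

In \eqref{gradient} we read $|d_y f|_{R(y)}$ as zero when $y \notin E$, so the balls are allowed to leave $E$. At a critical point, $\psi_m = \psi$ satisfies \eqref{conclusion} whichever scale is used there. Throughout, implicit constants depend only on $m$, $d$, the bound on the dimension, and the constants in (iv)--(vi) and \eqref{slow}--\eqref{gradient}. In particular they do not depend on $\epsilon$.

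As in \cite{gressman}, we localize to the balls $B_{R(x)}(x)$ and integrate by parts. The original argument does this with three tools: a theorem on functions of finite type, proved by constructing Littlewood-Paley projections on $\B$; a partition of unity, obtained by expanding an infinite product and grouping its terms according to their largest scales; and a classification of the terms produced by repeated integration by parts. We need none of the three. The main observation concerns \eqref{type}, which in \cite{gressman} is used only after taking suprema over a whole ball. Used pointwise, it says that the largest normalized derivative of $f$ is nearly constant on a cube of side comparable to $\epsilon$, and a single finite difference then bounds that derivative by the gradient. After this, integration by parts requires only the Leibniz rule. The second observation is that the theorem follows from an inequality between two integrals. Such an inequality can be proved one leaf at a time, with no need to make choices measurably across leaves. On one leaf the covering is countable, so a telescoping partition of unity suffices and the scales need not be ordered.

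The devices we use are classical. Lemma \ref{jet} is a several-variable relative of the Esclangon-Landau theorem on derivatives of bounded solutions of linear differential equations \cite{landau}; see Redheffer and Walter \cite{rw} for related inequalities. Following the largest normalized derivative is also the idea behind Bang's method for quasianalytic functions, described in \cite{nsv}. The volume count and telescoping product in lemma \ref{cover} are those used for slowly varying metrics in H\"{o}rmander \cite[section 1.4]{hormander}, and the integration by parts is the usual one \cite[chapter VIII]{stein}.

Section \ref{prelim} reduces the theorem to an integral inequality and treats the finite type condition. Section \ref{proofsec} gives the covering lemma and completes the proof. Section \ref{extensions}, on which the proof does not depend, records some further consequences of the argument.

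\section{Preliminary steps} \label{prelim}

\subsection{Basic reductions}

It suffices to prove that
\begin{equation} \left| \int_E e^{if} \psi \, d\mu \right| \leq A \int_E W \, d\mu \label{goal} \end{equation}
with $A \lesssim 1$. Here $E$ and $W$ are Borel, because derivatives at the center of a chart are limits of difference quotients which are Borel in $x$. To deduce the theorem, let $I := \int_E e^{if} \psi \, d\mu$. If $I = 0$, take $\psi_m = 0$ on $E$. Otherwise consider $W_N := \min(W,N)$, which is integrable since it vanishes off the support of $\psi$. By \eqref{goal} and monotone convergence, $|I| \leq 2A \int_E W_N \, d\mu$ for some $N$. The function
\[ \psi_m := \frac{I}{\int_E W_N \, d\mu} \, e^{-if} W_N \quad \mbox{on } E \]
then satisfies $\int_E e^{if} \psi_m \, d\mu = I$ and $|\psi_m| \leq 2AW$, as required.

For $x \in E$ we abbreviate $B_{R(x)}(x)$, $\Phi_{R(x),x}$, and $J_{R(x),x}$ to $B_x$, $\Phi_x$, and $J_x$. Taking $x' = x$ in (i) and (ii) shows that the balls
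\[ B_{R(x)+1}(x) \supset B_{R(x)}(x) \supset B_{R(x)-1}(x) \supset \cdots \]
all exist and are nested as indicated. If $y = \Phi_x(t)$ also lies in $E$, then $|R(x) - R(y)| \lesssim 1$ by \eqref{slow}. The chain rule and (v), applied to $\Phi_x^{-1} \circ \Phi_y$ and its inverse, therefore give
\begin{equation} |d^k_y g|_{R(y)} \approx \max_{1 \leq |\alpha| \leq k} |\partial^\alpha (g \circ \Phi_x)(t)|, \qquad 1 \leq k \leq m. \label{compare} \end{equation}

We fix $r := (1+c)/2$, with $c$ as in (iv). On $\B$ we use the rescaled derivatives $D := \epsilon \nabla$ and $D^\alpha := \epsilon^{|\alpha|} \partial^\alpha$, and we set
\[ [g]_k(t) := \max_{|\alpha| \leq k} |D^\alpha g(t)|. \]
For vector-valued $g$ the maximum is also taken over components. The Leibniz and chain rules hold for $D$ with no dependence on $\epsilon$, since $D$ is the gradient in the variable $t/\epsilon$.

\subsection{The finite type condition}

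\begin{lemma} \label{jet}
Suppose $v : \B \to \R^n$ is $C^{m-1}$ and $[v]_{m-1} \leq K [v]_{m-2}$ at every point of $\B$, where $K \geq 1$. Then $[v]_{m-1}(t) \leq C \sup_\B |v|$ for $|t| \leq r$, with $C$ depending only on $K$, $m$, $n$, and $r$.
\end{lemma}

\begin{proof}
Let $\delta := (1-r)/(2nK)$, so that the cube $Q := t + [0,\delta\epsilon]^n$ lies in $\B$. Let $M := \max_Q [v]_{m-2}$, and choose a component $g$ of $v$ and a multiindex $|\beta| \leq m-2$ such that $|D^\beta g| = M$ somewhere on $Q$. By hypothesis the first partial derivatives of $D^\beta g$ are bounded by $KM/\epsilon$ on $Q$, so $D^\beta g$ varies there by at most $n \delta K M \leq M/2$. Hence $|D^\beta g| \geq M/2$ on all of $Q$.

Now let $\Delta^\beta$ denote the forward difference of step $\delta\epsilon/m$, taken $\beta_i$ times in the $i$-th variable. By the mean value theorem, $\Delta^\beta g(t) = (\delta/m)^{|\beta|} D^\beta g(s)$ for some $s \in Q$. Thus
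\[ (\delta/m)^{|\beta|} M/2 \leq |\Delta^\beta g(t)| \leq 2^{|\beta|} \sup_\B |v|. \]
Since $[v]_{m-1}(t) \leq KM$, the lemma follows.
\end{proof}

\section{Proof of the main theorem} \label{proofsec}

\subsection{Covering a leaf}

\begin{lemma} \label{cover}
For each leaf $L$ there are finitely or countably many points $x_p \in E \cap L$ and Borel functions $\chi_p : L \to [0,1]$ with the following properties.
\begin{enumerate}
\item[(a)] Each point lies in a uniformly bounded number of the balls $B_{x_p}$.
\item[(b)] $\chi_p$ vanishes outside $S_p := \Phi_{x_p}(\{ |t| \leq r \})$, and $\sum_p \chi_p = 1$ on $E \cap L$.
\item[(c)] If $B_{x_p} \subset E$, then $\| \chi_p \circ \Phi_{x_p} \|_{C^m(\B)} \lesssim 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $j \in \Z^d$, choose a maximal set of points $x \in E \cap L$ with $R(x) = j$ whose balls $B_{j-2}(x)$ are pairwise disjoint. These balls are open in the separable space $L$, so each such set is countable. List all the chosen points, in any order, as $x_1, x_2, \ldots$.

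(a) By \eqref{slow}, the balls $B_{x_p}$ containing a given point have boundedly many different scales, so it is enough to count those of a single scale $j$. If $B_j(x)$ is one of them, then by (ii) all of them lie in $B_{j+1}(x)$. The corresponding sets $U_p := \Phi_{j+1,x}^{-1}(B_{j-2}(x_p))$ are disjoint open subsets of $\B$. The map $\Phi_{j-2,x_p}^{-1} \circ \Phi_{j+1,x}$ takes $U_p$ onto $\B$ and has bounded Jacobian by (v). So each $U_p$ has Lebesgue measure $\gtrsim 1$, and there are boundedly many of them.

(b) Fix a $C^\infty$ function $\eta : \B \to [0,1]$ which equals $1$ for $|t| \leq c$ and $0$ for $|t| \geq r$. Let $\eta_p := \eta \circ \Phi_{x_p}^{-1}$ on $B_{x_p}$ and $\eta_p := 0$ elsewhere, and define
\[ \chi_p := \eta_p \prod_{q < p} (1 - \eta_q), \quad \mbox{so that} \quad \sum_{q \leq p} \chi_q = 1 - \prod_{q \leq p} (1 - \eta_q). \]
Let $y \in E \cap L$ and $j = R(y)$. By maximality, $B_{j-2}(y)$ meets $B_{j-2}(x_q)$ for some $q$ with $R(x_q) = j$. Then $y \in B_{j-1}(x_q)$ by (ii), so $\eta_q(y) = 1$ by (iv). Hence $\sum_p \chi_p(y) = 1$.

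(c) Fix $y \in B_{x_p} \subset E$. We first check that if $y \notin B_{x_q}$, then $\eta_q$ vanishes near $y$ in $L$; this needs a word because $\Omega$ is not assumed Hausdorff. Take an existing ball $B_j(y)$ with $j \leq R(x_q)$. Either it misses $B_{x_q}$, or by (ii) it lies in the Hausdorff space $B_{R(x_q)+1}(x_q)$, where the compact set $S_q$ is closed. In both cases $B_j(y) \setminus S_q$ is a neighborhood of $y$ on which $\eta_q = 0$. Near $y$, then, the product defining $\chi_p$ involves only those $q$ with $y \in B_{x_q}$, and by (a) there are boundedly many. For each of them, $\eta \circ \Phi_{x_q}^{-1} \circ \Phi_{x_p}$ has bounded derivatives up to order $m$ by \eqref{slow} and (v). The Leibniz rule gives (c).
\end{proof}

\subsection{Integration by parts and conclusion}

Fix a leaf $L \in \mathcal F$ such that $\psi$ is $\mu_L$-integrable on $E \cap L$; by (vi), almost every leaf has this property. We claim that, for each $p$,
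\begin{equation} \left| \int_{E \cap L} e^{if} \psi \chi_p \, d\mu_L \right| \lesssim \int_{E \cap B_{x_p}} W \, d\mu_L. \label{local} \end{equation}
Write $x = x_p$. We may assume that $\mu_L(B_x) \neq 0$. Let
\[ \lambda := \inf_{y \in B_x} \epsilon |d_y f|_{R(y)}. \]
If $\lambda \leq 1$, then by \eqref{gradient} the denominator of $W$ is bounded on $E \cap B_x$. Thus $|\psi| \lesssim W$ there, and \eqref{local} follows.

Suppose that $\lambda > 1$. Then $B_x \subset E$, and \eqref{gradient} gives $\epsilon |d_y f|_{R(y)} \approx \lambda$ for all $y \in B_x$. Put $F := f \circ \Phi_x$ and $v := \lambda^{-1} DF$. By \eqref{compare} we have $|v| \approx 1$ on $\B$. For $|\alpha| = m$ and $y = \Phi_x(t)$, we obtain from \eqref{compare}, \eqref{type}, and $\epsilon < 1$ that
\[ |D^\alpha F(t)| \lesssim \epsilon^m |d^m_y f|_{R(y)} \lesssim \sum_{k=1}^{m-1} \epsilon^k |d^k_y f|_{R(y)} \lesssim \max_{1 \leq |\beta| \leq m-1} |D^\beta F(t)|. \]
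In other words, $[v]_{m-1} \lesssim [v]_{m-2}$ on $\B$. Lemma \ref{jet} yields $[v]_{m-1} \lesssim 1$ for $|t| \leq r$. Since $|v| \approx 1$, the chain rule shows that $w := v/|v|^2$ also satisfies $[w]_{m-1} \lesssim 1$ there.

Note that $w \cdot D e^{iF} = i \lambda e^{iF}$, and define $Ta := i \lambda^{-1} D \cdot (a w)$. If $1 \leq k \leq m-1$ and $a \in C^k(\B)$ is supported in $\{ |t| \leq r \}$, then $Ta$ is $C^{k-1}$ and is supported in the same set. Integration by parts and the Leibniz rule give
\[ \int_\B e^{iF} a \, dt = \int_\B e^{iF} \, Ta \, dt \qquad \mbox{and} \qquad [Ta]_{k-1} \lesssim \lambda^{-1} [a]_k. \]
We apply this $m-1$ times, starting from $a := ((\psi \chi_p) \circ \Phi_x) J_x$. The factors $\chi_p \circ \Phi_x$ and $J_x$ are bounded in $C^m(\B)$, so
\begin{equation} |T^{m-1} a| \lesssim \lambda^{1-m} [\psi \circ \Phi_x]_{m-1} \lesssim (W \circ \Phi_x) J_x, \label{pointwise} \end{equation}
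where the second step uses \eqref{compare}, $1 + \epsilon |d_y f|_{R(y)} \approx \lambda$, and $J_x \gtrsim 1$. Two applications of \eqref{jacobian} now give
\[ \left| \int_{B_x} e^{if} \psi \chi_p \, d\mu_L \right| = \mu_L(B_x) \left| \int_\B e^{iF} \, T^{m-1} a \, dt \right| \lesssim \int_{B_x} W \, d\mu_L, \]
which is \eqref{local}.

Finally, sum \eqref{local} over $p$. Using lemma \ref{cover}(b) and dominated convergence on the left, and lemma \ref{cover}(a) on the right, we get
\[ \left| \int_{E \cap L} e^{if} \psi \, d\mu_L \right| \lesssim \int_{E \cap L} W \, d\mu_L. \]
Neither side involves the points $x_p$, and the constant is independent of $L$. Integrating with respect to $\mu_{\mathcal F}$ gives \eqref{goal}, and theorem \ref{main} is proved. \qed

\section{Extensions} \label{extensions}

\subsection{A local formula for the amplitude}

The theorem asks nothing of $\psi_m$ beyond the integral identity and \eqref{conclusion}, but the amplitude built in \cite{gressman} is, on each leaf, a linear differential expression in $\psi$. The proof above provides one as well. On $E \cap L$, let $\psi^{(p)} := \psi \chi_p$ if the ball $B_{x_p}$ has $\lambda \leq 1$. If it has $\lambda > 1$, let
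\[ \psi^{(p)} := (J_{x_p}^{-1} \, T^{m-1} a) \circ \Phi_{x_p}^{-1} \]
on $B_{x_p}$ and zero elsewhere, omitting balls of measure zero. By \eqref{pointwise} and lemma \ref{cover}(a), we have $\sum_p |\psi^{(p)}| \lesssim W$ pointwise. Whenever $\psi$ and $W$ are $\mu_L$-integrable on $E \cap L$, dominated convergence shows that $\sum_p \psi^{(p)}$ and $\psi$ have the same integral against $e^{if} d\mu_L$ over that set.

\subsection{Weaker hypotheses}

Axiom (iii) was never used, and (i) was used only with $x' = x$. The amplitude $\psi$ and the densities $J_{j,x}$ need only $m-1$ continuous derivatives.

It is also enough that $\{ \psi \neq 0 \}$, rather than its closure, have finite measure. Indeed, for a real $C^1$ function $g$ on $\B$, the set $\{ g = 0, \ \nabla g \neq 0 \}$ is a hypersurface and so has measure zero. Apply this to the real and imaginary parts of $\partial^\alpha (\psi \circ \Phi_{x_p})$ for $|\alpha| \leq m-2$. The balls $B_{x_p}$ cover $E \cap L$, so \eqref{compare} and (vi) show that $W = 0$ almost everywhere on $E \cap \{ \psi = 0 \}$. The truncations $W_N$ in section \ref{prelim} are therefore still integrable, and the rest of the proof is unchanged.

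\end{document}
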